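\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Log-Sobolev deficit and inverse Santal\'o extremizers]{Sharp remainders for the Gaussian Log-Sobolev deficit and the extremizers of inverse Santal\'o inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

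\begin{abstract}
Gozlan showed that the Mahler conjectures amount to lower bounds on the deficit in the Gaussian logarithmic Sobolev inequality for pairs of log-concave measures. We extend these bounds, with their optimal constants, to all measures of finite Fisher information, and we strengthen them by positive remainder terms of optimal order. To do so, we determine all the equality cases in the general and in the symmetric functional inverse Santal\'o inequalities, as conjectured by Fradelizi and Meyer, and we prove linear stability in the general case. The general case relies on OpenAI's recent solution of the Mahler conjecture for convex bodies. The symmetric case relies on a monotonicity formula for the complex Monge-Amp\`ere operator.
\end{abstract}


\maketitle

\section{Introduction}
This paper concerns the lower bounds on the deficit in the Gaussian logarithmic Sobolev inequality that come from reverse forms of the Santal\'o inequality. We show that they require no convexity assumption, that they are never attained, and we find the exact order of the next term.

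We begin with convex bodies. Write $K^\circ=\{y : x\cdot y\leq 1,\ \forall x\in K\}$ for the polar of $K$ and $\|\cdot\|_K$ for its gauge. A Hanner body is an invertible linear image of a polytope built from centered segments by $\ell_1$ and $\ell_\infty$ sums. Mahler's conjectures on the minimum of $\Vol(K)\Vol(K^\circ)$ were proved in dimension $3$ in \cite{IS20,CLXX26}, and in every dimension in two recent preprints of OpenAI.

\begin{known}[{\cite[Theorem 1.1]{OAIg}, \cite[Theorem 1.1]{OAIs}}]\label{thm:A}
Let $K\subset\R^d$ be a convex body with $0$ in its interior.
\begin{itemize}
\item[(i)] $\Vol(K)\Vol(K^\circ)\geq (d+1)^{d+1}/(d!)^2$, with equality only if $K$ is a simplex.
\item[(ii)] If $K=-K$, then $\Vol(K)\Vol(K^\circ)\geq 4^d/d!$, with equality if and only if $K$ is a Hanner body.
\end{itemize}
\end{known}

Let $\A$ be the set of lower semicontinuous convex functions $f:\R^n\to\R\cup\{+\infty\}$ such that both integrals in
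\[
P(f)=\int e^{-f}\,dx\int e^{-f^*}\,dx
\]
are positive and finite, where $f^*(y)=\sup_x\{x\cdot y-f(x)\}$. Let $\A_s$ be the set of even elements of $\A$. We write $\chi_K$ for the function equal to $0$ on $K$ and to $+\infty$ elsewhere. By an argument of Fradelizi and Meyer \cite{FM08}, Theorem \ref{thm:A} implies the functional inverse Santal\'o inequalities
\begin{equation}\label{eq:IS}
P(f)\geq e^n\quad (f\in\A),\qquad\qquad P(f)\geq 4^n\quad (f\in\A_s).
\end{equation}
That argument lets the dimension $d$ tend to infinity and, as pointed out in \cite{OAIs}, does not identify the equality cases in \eqref{eq:IS}.

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. For a probability measure $d\eta=h\,d\gamma_n$, set $H(\eta|\gamma_n)=\int\log h\,d\eta$, and set $I(\eta|\gamma_n)=4\int|\nabla h^{1/2}|^2\,d\gamma_n$ if $h^{1/2}\in W^{1,2}(\gamma_n)$ and $I(\eta|\gamma_n)=+\infty$ otherwise. When $I(\eta|\gamma_n)$ is finite, the deficit in Gross' inequality \cite{Gro75} is
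\[
\delta_n(\eta)=\frac12 I(\eta|\gamma_n)-H(\eta|\gamma_n)\geq0.
\]
If $\rho$ is the Lebesgue density of such an $\eta$, we call $\nu=(-\nabla\rho/\rho)_\#\eta$ the \emph{score law} of $\eta$. It has a finite second moment. For log-concave $\eta$, it is the moment measure studied by Cordero-Erausquin and Klartag \cite{CEK15} and Santambrogio \cite{San16}.

Gozlan \cite[Theorem 1]{Goz} proved that the bound $P\geq c^n$ on $\A$ is equivalent to the inequality
\begin{equation}\label{eq:Goz}
\delta_n(\eta_1)+\delta_n(\eta_2)\geq\frac12W_2^2(\nu_1,\nu_2)-n\log(2\pi/c)
\end{equation}
for log-concave $\eta_1,\eta_2$ with essentially continuous densities, where $W_2$ is the quadratic Kantorovich distance. The same bound on $\A_s$ corresponds to pairs of symmetric measures. Thus \eqref{eq:Goz} is known for such measures with $c=e$, and with $c=4$ if both are symmetric. Its entropy-transport form is recorded in \cite{OAIg,OAIs}; see also \cite{FGZ21} for transport proofs of special cases. Our main result is the following.

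\begin{theorem}\label{thm:main}
For every $n\geq1$ there is $a_n>0$ with the following property. Let $\eta_1,\eta_2$ be any probability measures on $\R^n$ with $I(\eta_i|\gamma_n)<\infty$, let $\nu_1,\nu_2$ be their score laws and let $W=W_2(\nu_1,\nu_2)$. Then
\begin{equation}\label{eq:main1}
\delta_n(\eta_1)+\delta_n(\eta_2)-\frac12W^2+n\log\frac{2\pi}{e}\ \geq\ \frac{a_n}{1+W^2}.
\end{equation}
If at least one of $\nu_1,\nu_2$ is symmetric, then
\begin{equation}\label{eq:main2}
\delta_n(\eta_1)+\delta_n(\eta_2)-\frac12W^2+n\log\frac{\pi}{2}\ \geq\ \frac{a_n}{1+W^4}.
\end{equation}
Both bounds are optimal up to the value of $a_n$: there are sequences of log-concave (resp.\ symmetric log-concave) pairs with $W\to\infty$ along which the left hand side of \eqref{eq:main1} is equivalent to $4n^2/W^2$ (resp.\ that of \eqref{eq:main2} is equivalent to $4n^3/W^4$).
\end{theorem}

This improves on \eqref{eq:Goz} in three ways: log-concavity is removed, one symmetric measure suffices for $c=4$, and there is a remainder. The remainder is the difficult part, even for log-concave measures. It requires a description of the minimizers of $P$, and quantitative information near them. Set
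\[
f_o(x)=x_1+\dots+x_n+\chi_{[-1,\infty)^n}(x).
\]
For $f\in\A$, let $d(f)$ be the total variation distance from the probability measure proportional to $e^{-f}\,dx$ to the set of invertible affine images of the product of $n$ one-sided exponential laws.

\begin{theorem}\label{thm:eq}
Let $n\geq1$.
\begin{itemize}
\item[(i)] A function $f\in\A$ satisfies $P(f)=e^n$ if and only if, up to a linear change of variables and an additive constant, $f=f_o$.
\item[(ii)] There is $a_n>0$ such that $P(f)\geq e^n+a_n\,d(f)$ for all $f\in\A$.
\item[(iii)] A function $f\in\A_s$ satisfies $P(f)=4^n$ if and only if, up to a linear change of variables and an additive constant,
\begin{equation}\label{eq:split}
f(x)=\|x'\|_{K_1}+\chi_{K_2}(x''),\qquad x=(x',x'')\in\R^{n_1}\times\R^{n_2},
\end{equation}
where $n_1,n_2\geq0$, $n_1+n_2=n$ and $K_1,K_2$ are Hanner bodies.
\end{itemize}
\end{theorem}

Items (i) and (iii) are the equality cases conjectured by Fradelizi and Meyer \cite{FM08}, who treated $n=1$. Item (iii) was also known for unconditional functions \cite{FGMR10} and for $n=2$ \cite{FN23}. Our method also shows that the symmetric inequality holds level by level.

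\begin{theorem}\label{thm:level}
For all $f\in\A_s$ and $t>0$,
\[
\Vol\left\{(x,p)\in\R^{2n}: f(x)+f^*(p)\leq t\right\}\geq\frac{(4t)^n}{n!}.
\]
\end{theorem}

Integrating against $e^{-t}dt$ gives $P(f)\geq4^n$, and taking for $f$ a norm gives the inequality of Theorem \ref{thm:A}(ii).

The constants $a_n$ above come from compactness and are not explicit. Our examples suggest that the remainders in \eqref{eq:main1} and \eqref{eq:main2} could be taken to be absolute multiples of $n^2/(n+W^2)$ and $n^3/(n^2+W^4)$. We do not prove this, nor the symmetric analogue of Theorem \ref{thm:eq}(ii).

Let us describe the proof of Theorem \ref{thm:main}. For $\ep>0$, consider the Moreau envelope of $f$ and a regularized product:
\[
f_\ep(x)=\inf_{h\in\R^n}\Big\{f(x+h)+\frac{|h|^2}{2\ep}\Big\},\qquad P_\ep(f)=\int e^{-f_\ep}\,dx\int e^{-(f^*)_\ep}\,dx\ \geq P(f).
\]
A transport argument reduces the theorem to the estimates $P_\ep\geq e^n+a\ep^{1/2}$ on $\A$ and $P_\ep\geq4^n+a\ep^{2/3}$ on $\A_s$. By Theorem \ref{thm:eq}, if $f$ is a minimizer then $e^{-f}$ or $e^{-f^*}$ has a jump, and smoothing a jump adds a mass of order $\sqrt\ep$. We show that for a near minimizer the jump is spread over a layer whose width is at most proportional to the excess of $P$. In the general case this follows from an identity between $P(f)$ and the volume product of a single body of dimension $n+1$. In the symmetric case it follows from a direct proof of $P(f)\geq4^n$ with an explicit remainder.

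Several ingredients come from earlier work. Lemma \ref{lem:lsi} is the general Euclidean logarithmic Sobolev inequality of \cite{AGK04,CEGH04}. Laplace transforms of dual cones were applied to volume products by Klartag \cite{Kla18}, and they are the starting point of \cite{OAIg}. A different approach to the bound $P\geq e^n$ goes through an entropy inequality \cite{FMS24}, now proved with its equality cases in \cite{OAIe}; we do not use it. The holomorphic function $F$ of Section \ref{sec:sym} is, in another coordinate, the conformal lens of \cite{OAIs}, which goes back to \cite{RGro19}. The use of this lens together with a Monge-Amp\`ere mass estimate is the central idea of \cite{OAIs}, and Proposition \ref{prop:lens} is a functional counterpart of their argument. The two integrations by parts in its proof are versions of computations of Berndtsson \cite{Ber09} and of Duistermaat and Heckman \cite{DH82}. Inequality \eqref{eq:main1} and Theorem \ref{thm:eq} depend on Theorem \ref{thm:A}, whereas \eqref{eq:main2} and Theorem \ref{thm:level} do not.

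Section \ref{sec:dual} collects facts on convex functions and relates the deficit to $P_\ep$. Section \ref{sec:gen} proves Theorem \ref{thm:eq}(i)--(ii), and Section \ref{sec:sym} proves Theorems \ref{thm:eq}(iii) and \ref{thm:level}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Convex duality and score laws}\label{sec:dual}
We write $B_r$ for the centered Euclidean ball of radius $r$, and $q(x)=|x|^2/2$. The letters $a,C$ denote positive constants that may change from line to line. In arguments about a sequence indexed by $k$, they do not depend on $k$, and all claims are meant for $k$ large.

\subsection{Convergence of convex functions}\label{sec:conv}
A lower semicontinuous convex function $f$ belongs to $\A$ if and only if $0$ is interior to both $\dom f$ and $\dom f^*$ \cite[Lemma 4]{Goz}. We write $f_k\to f$ for epi-convergence. When $\dom f$ has interior points, this is equivalent to pointwise convergence outside $\partial\dom f$, and the convergence is then uniform on compact sets disjoint from $\partial\dom f$. Moreover $f_k\to f$ implies $f_k^*\to f^*$. For these facts see \cite[Theorems 7.17 and 11.34]{RW}. If $f_k\to f\in\A$, it follows that
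\begin{equation}\label{eq:unif}
f_k,\ f_k^*\leq C\ \text{ on }B_a,\qquad\text{and hence}\qquad f_k,\ f_k^*\geq a|\cdot|-C\ \text{ on }\R^n.
\end{equation}
So $\int e^{-f_k}$ and $\int f_ke^{-f_k}$ converge to the corresponding integrals for $f$, and $P(f_k)\to P(f)$. Since $f_\ep=(f^*+\ep q)^*$, we also get $P_\ep(f_k)\to P_\ep(f)$ for each fixed $\ep$.

\begin{lemma}\label{lem:compact}
If $f_k\in\A$ and $\sup_kP(f_k)<\infty$, there are $A_k\in GL_n(\R)$ and $b_k\in\R$ such that a subsequence of $f_k\circ A_k+b_k$ converges to an element of $\A$.
\end{lemma}
\begin{proof}
These operations preserve $P$, so we may assume that $f_k=g_k(\cdot-x_k)$, where $e^{-g_k}$ is a centered probability density with identity covariance. By \cite[Theorem 5.14]{LV07}, $g_k\geq-C$ everywhere and $g_k\leq C$ on $B_a$. The convex sets $\{g_k\leq C+1\}$ contain $B_a$ and have bounded volume, so they are uniformly bounded. By convexity $g_k\geq a|\cdot|-C$, that is, $g_k^*\leq C$ on $B_a$. Therefore
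\[
P(f_k)=\int e^{-g_k^*(y)-x_k\cdot y}\,dy\geq e^{-C}\int_{B_a}e^{-x_k\cdot y}\,dy,
\]
and $(x_k)$ is bounded. By \cite[Theorem 7.6]{RW} a subsequence of $(f_k)$ converges to some $f$. The bounds above show that $0<\int e^{-f}<\infty$ and that $f^*$ is finite near $0$. Fatou's lemma gives $\int e^{-f^*}<\infty$.
\end{proof}

We call $f$ \emph{regular} if it is even and smooth, $f(0)=0$, and $\nabla^2f$ lies between two positive multiples of the identity. Then $f^*$ is regular too. Every $f\in\A_s$ with $f(0)=0$ is a limit of regular functions: convolve its Moreau envelope of parameter $1/k$ with an even mollifier supported in $B_{1/k}$, add $q/k$, and subtract the value at $0$.

\subsection{An entropy bound without log-concavity}
Let $d\eta=\rho\,dx$ satisfy $I(\eta|\gamma_n)<\infty$, and let $S=-\nabla\rho/\rho$ and $\nu=S_\#\eta$. By Gross' inequality $H(\eta|\gamma_n)<\infty$. Hence $\eta$ has a finite second moment, $H(\eta|\Leb)=\int\log\rho\,d\eta$ is finite, $S\in L^2(\eta)$ and $\rho\in W^{1,1}(\R^n)$. Integration by parts gives $\int S\,d\eta=0$ and $\int x\cdot S\,d\eta=n$. Expanding $I(\eta|\gamma_n)=\int|S-x|^2d\eta$, we find
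\begin{equation}\label{eq:deficit}
\delta_n(\eta)=\int q\,d\nu-H(\eta|\Leb)-n-\frac n2\log(2\pi).
\end{equation}
The centered measure $\nu$ is not carried by a hyperplane, since otherwise $\rho$ would be constant in some direction. Consequently, every convex set of full $\nu$-measure contains $0$ in its interior.

The next inequality is from \cite{AGK04,CEGH04}. We recall the proof under our assumptions.

\begin{lemma}\label{lem:lsi}
For every $g\in\A$, $\ \log\int e^{-g^*}dx\leq\int g\,d\nu-H(\eta|\Leb)-n$.
\end{lemma}
\begin{proof}
Let $\nabla\varphi$ be the Brenier map from $\eta$ to the probability measure $Z_R^{-1}e^{-g^*}\mathbf 1_{B_R}dx$. We can take $\varphi$ convex and $R$-Lipschitz on $\R^n$. By the Monge-Amp\`ere equation \cite[Theorem 4.4]{McC97} and Young's inequality, $\eta$-almost everywhere
\[
\log\rho+\log Z_R=-g^*(\nabla\varphi)+\log\det\nabla^2\varphi\leq g(S)-S\cdot\nabla\varphi+\Delta\varphi-n,
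\]
with second derivatives in the sense of Alexandrov. The mollifications $\varphi_j$ of $\varphi$ satisfy $\int\Delta\varphi_j\,d\eta=\int S\cdot\nabla\varphi_j\,d\eta$, and $0\leq\Delta\varphi_j\to\Delta\varphi$ almost everywhere. So $\int\Delta\varphi\,d\eta\leq\int S\cdot\nabla\varphi\,d\eta$ by Fatou's lemma. It remains to integrate and to let $R\to\infty$.
\end{proof}

Given $\eta_1,\eta_2$ as in Theorem \ref{thm:main}, put
\[
\Sigma=\int|x|^2d\nu_1+\int|x|^2d\nu_2,\qquad\T=\sup_{X_i\sim\nu_i}\mathbb E[X_1\cdot X_2],
\]
so that $W^2=\Sigma-2\T$. By \eqref{eq:deficit}, for any $c>0$,
\begin{equation}\label{eq:Dc}
\begin{split}
\mathcal D_c&:=\delta_n(\eta_1)+\delta_n(\eta_2)-\frac12W^2+n\log\frac{2\pi}c\\
&\phantom{:}=\T-H(\eta_1|\Leb)-H(\eta_2|\Leb)-2n-n\log c.
\end{split}
\end{equation}

\begin{proposition}\label{prop:reduction}
For all $\ep>0$,
\[
\mathcal D_c+\frac\ep2\Sigma\geq\inf_{f\in\A}\log\frac{P_\ep(f)}{c^n}.
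\]
If $\nu_1$ or $\nu_2$ is symmetric, $\A$ can be replaced by $\A_s$.
\end{proposition}
\begin{proof}
By Kantorovich duality, $\T$ is the infimum of $\int f\,d\nu_1+\int f^*d\nu_2$ over lower semicontinuous convex $f$ for which both integrals are finite. For such an $f$, the sets $\dom f$ and $\dom f^*$ have full measure for $\nu_1$ and $\nu_2$ respectively, so $f\in\A$. Apply Lemma \ref{lem:lsi} to $(\eta_1,f+\ep q)$ and to $(\eta_2,f^*+\ep q)$, add, and take the infimum. This gives the first claim.

Suppose that $\nu_1$, say, is symmetric, and let $\bar f(x)=(f(x)+f(-x))/2$. Then $\bar f\in\A_s$ and $\int\bar f\,d\nu_1=\int f\,d\nu_1$. Also $(\bar f)_\ep(x)\geq(f_\ep(x)+f_\ep(-x))/2$, so $\int e^{-(\bar f)_\ep}\leq\int e^{-f_\ep}$ by the Cauchy-Schwarz inequality. We conclude as before, using $(\eta_1,\bar f+\ep q)$ and $(\eta_2,f^*+\ep q)$.
\end{proof}

\section{Extremizers of the general inverse Santal\'o inequality}\label{sec:gen}

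\subsection{An identity in dimension $n+2$}
Let $m=n+2$. On $\R^m=\R^n\times\R\times\R$, with coordinates $(x,s,t)$, we use the symmetric pairing of determinant $\pm1$
\[
\langle(x,s,t),(y,s',t')\rangle=st'+ts'-x\cdot y.
\]
With $\e=(0,0,1)$, the coordinate $s$ is the form $\langle\e,\cdot\rangle$. For $f\in\A$, let $\Co_f$ be the closure of the convex cone $\{s>0,\ t\geq sf(x/s)\}$. It contains $\e$. Its dual cone $\{Y:\langle X,Y\rangle\geq0,\ \forall X\in\Co_f\}$ is $\Co_{f^*}$: the dual lies in $\{s\geq0\}$, and $(y,1,t')$ belongs to it exactly when $t'\geq f^*(y)$. Set
\[
Z_f(s)=\int_{\{(x,t):(x,s,t)\in\Co_f\}}e^{-t}\,dx\,dt=s^n\int e^{-sf}dx,\qquad s>0.
\]
This function is smooth, and it is log-concave by Pr\'ekopa's theorem. Hence
\[
\alpha(f):=(\log Z_f)'(1)=n-\frac{\int fe^{-f}}{\int e^{-f}}\geq\lim_{s\to\infty}\frac{\log Z_f(s)}s=-\inf f=f^*(0),
\]
and
\[
r_f(s):=\frac{Z_f(s)}{Z_f(1)e^{\alpha(f)(s-1)}}\leq1,\qquad R(f):=\int_0^\infty r_f(s)e^{-s}ds\leq1.
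\]
The vectors $U=(0,1,\alpha(f^*)+1)$ and $V=(0,1,\alpha(f)+1)$ are therefore interior to $\Co_f$ and $\Co_{f^*}$ respectively. Let $\lambda=\langle U,V\rangle=\alpha(f)+\alpha(f^*)+2>0$. Choose linear coordinates $(\xi,r)\in\R^{n+1}\times\R$ in which $U=(0,1)$ and $\langle\cdot,V\rangle=\lambda r$, and let $K_f=\{\xi:(\xi,1)\in\Co_f\}$. This is a convex body of $\R^{n+1}$ with $0$ in its interior.

\begin{proposition}\label{prop:identity}
For every $f\in\A$,
\begin{equation}\label{eq:identity}
\frac{P(f)}{e^n}=\frac{\Vol(K_f)\Vol(K_f^\circ)}{m^m/((m-1)!)^2}\cdot\left(\frac{e^{\lambda/m-1}}{\lambda/m}\right)^m\cdot\frac1{R(f)}\cdot\frac1{R(f^*)},
\end{equation}
and each of the four factors is at least $1$.
\end{proposition}
\begin{proof}
We compute $\int_{\Co_f}e^{-\langle X,V\rangle}dX\int_{\Co_{f^*}}e^{-\langle U,Y\rangle}dY$ in two ways. The first integral is $\int_0^\infty e^{-(\alpha(f)+1)s}Z_f(s)\,ds=Z_f(1)e^{-\alpha(f)}R(f)$, and similarly for the second. So the product equals $P(f)e^{2-\lambda}R(f)R(f^*)$.

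In the coordinates dual to $(\xi,r)$, the cone $\Co_{f^*}$ is generated by $(-K_f^\circ)\times\{1\}$. The Jacobians of the two changes of coordinates cancel, and slicing shows that the product equals $((m-1)!)^2\lambda^{-m}\Vol(K_f)\Vol(K_f^\circ)$. This proves \eqref{eq:identity}. The first factor is at least $1$ by Theorem \ref{thm:A}(i), and the second because $e^{u-1}\geq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}(i)]
Suppose $P(f)=e^n$. Then $K_f$ is a simplex, so $\Co_f=\{\ell^1\geq0,\dots,\ell^m\geq0\}$ for a basis $(\ell^j)$ of linear forms. Moreover $r_f\equiv r_{f^*}\equiv1$, so $Z_f$ has a positive limit at $0$. The slices of $\Co_f$ at heights $s\leq1$ all lie in a set $\{t\geq a|x|-C\}$, on which $e^{-t}$ is integrable. As $\Co_f$ is closed, the reverse Fatou lemma shows that $\Co_f\cap\{s=0\}$ has positive $(n+1)$-dimensional volume. It is thus a facet, and we may take $\ell^m=s$.

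In the same way $\langle\e,\cdot\rangle$ defines a facet of $\Co_{f^*}$, so $\e$ spans an extreme ray of $\Co_f$. Hence all the forms but one, say $\ell^{n+1}$, are independent of $t$. Since $0$ is interior to $\dom f$, a linear change of the variable $x$ gives $f=b+\sum_j\beta_jx_j+\chi_{[-1,\infty)^n}$, with $\beta_j>0$ by integrability. For such a function $P(f)=\prod_j(e^{\beta_j}/\beta_j)$, which equals $e^n$ exactly when all $\beta_j=1$.
\end{proof}

\subsection{Linear stability}
We shall use the local stability theorem of Kim and Reisner. For a convex body $K$, let $d_{BM}(K)$ be the infimum of the $r\geq1$ such that $K$ contains a simplex and is contained in a homothetic copy of it with ratio $r$.

\begin{known}[{\cite[Theorem 1]{KR11}}]\label{thm:B}
There are $a,a'>0$, depending only on $d$, such that every convex body $K\subset\R^d$ with $0$ in its interior and $d_{BM}(K)<1+a'$ satisfies
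\[
\Vol(K)\Vol(K^\circ)\geq\frac{(d+1)^{d+1}}{(d!)^2}+a\,(d_{BM}(K)-1).
\]
\end{known}

\begin{proposition}\label{prop:stab}
Let $f_k\to f_o$ and $P(f_k)\leq e^n+d_k$, where $0<d_k\to0$. Then there are affine maps $T_k\to\mathrm{Id}$ and numbers $b_k\to0$ such that $\bar f_k=f_o\circ T_k+b_k$ satisfies
\[
\int|e^{-f_k}-e^{-\bar f_k}|\,dx\leq Cd_k.
\]
\end{proposition}
\begin{proof}
The cone $\Co_{f_o}$ is defined by the forms
\[
\ell^j=x_j+s\quad(j\leq n),\qquad\ell^{n+1}=t-\sum_{j}x_j,\qquad\ell^m=s.
\]
Let $(v^j)$ be the basis of $\R^m$ dual to $(\ell^j)$. Note that $v^{n+1}=\e$.

\smallskip
\noindent\textit{First step: a simplicial cone close to $\Co_{f_k}$.}
Any compact subset of the interior of $\Co_{f_o}$ is eventually contained in $\Co_{f_k}$, and the same holds for the dual cones. Also $\alpha(f_k)\to\alpha(f_o)$, so the vectors $V_k$ associated with $f_k$ converge to the one associated with $f_o$. Hence the sections $Q_k=\Co_{f_k}\cap\{\langle\cdot,V_k\rangle=1\}$ converge in the Hausdorff metric to a section of $\Co_{f_o}$, which is a simplex. Since $Q_k$ is an affine image of $K_{f_k}$, Theorem \ref{thm:B} and \eqref{eq:identity} give $d_{BM}(Q_k)\leq1+Cd_k$.

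Thus $Q_k$ lies in a simplex, and contains all points of that simplex whose barycentric coordinates are all at least $Cd_k$. The vertices of this simplex converge. After labelling and rescaling, they give a basis $v_k^j\to v^j$ whose dual forms $\ell_k^j\to\ell^j$ satisfy
\begin{equation}\label{eq:sandwich}
\{X:\ell_k^j(X)\geq Cd_k|X|\ \ \forall j\}\subset\Co_{f_k}\subset\{X:\ell_k^j(X)\geq0\ \ \forall j\}.
\end{equation}
In particular each $v_k^j$ is within distance $Cd_k$ of $\Co_{f_k}$, so that
\begin{equation}\label{eq:almostpos}
\langle v_k^j,Y\rangle\geq-Cd_k|Y|\quad(Y\in\Co_{f_k^*}),\qquad\qquad s(v_k^j)\geq-Cd_k.
\end{equation}

\smallskip
\noindent\textit{Second step: its position.} We claim that
\begin{equation}\label{eq:position}
|s(v_k^j)|\leq Cd_k\quad(j\neq m),\qquad\qquad|\ell_k^j(\e)|\leq Cd_k\quad(j\neq n+1).
\end{equation}
By \eqref{eq:identity}, $R(f_k)\geq1-d_k$. So there is $s_k\in(0,4d_k)$ with $r_{f_k}(s_k)\geq1/2$, and then $Z_{f_k}(s_k)\geq a$. By \eqref{eq:unif}, the slice of $\Co_{f_k}$ at height $s_k$ lies in $\{t\geq a|x|-C\}$. Its intersection with a large fixed ball therefore has $(n+1)$-dimensional volume bounded below. For $j\neq m$, the form $\ell^j$ is not a multiple of $s$, so for $a$ small enough the slabs $\{|\ell_k^j|\leq a\}$, $j\neq m$, do not cover this intersection. We obtain bounded points $X_k\in\Co_{f_k}$ with
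\[
s(X_k)\leq4d_k,\qquad\ell_k^j(X_k)\geq a\quad(j\neq m).
\]
For $j\neq n+1$, the form $\langle v^j,\cdot\rangle$ is not a multiple of $s=\langle v^{n+1},\cdot\rangle$. The same argument applied to $f_k^*$, together with \eqref{eq:almostpos}, gives bounded points $Y_k\in\Co_{f_k^*}$ with
\[
s(Y_k)\leq4d_k,\qquad\langle v_k^j,Y_k\rangle\geq a\quad(j\neq n+1).
\]
Now expand $X_k$ and $\e$ in the basis $(v_k^j)$:
\[
s(X_k)=\sum_j\ell_k^j(X_k)\,s(v_k^j),\qquad s(Y_k)=\langle\e,Y_k\rangle=\sum_j\ell_k^j(\e)\,\langle v_k^j,Y_k\rangle.
\]
Both sums are at most $4d_k$, and each term is at least $-Cd_k$ by \eqref{eq:sandwich} and \eqref{eq:almostpos}. So each term is $O(d_k)$, which proves \eqref{eq:position}.

\smallskip
\noindent\textit{Third step: conclusion.}
Put $\bar\ell_k^j=\ell_k^j-\ell_k^j(\e)\,t$ for $j\leq n$, and $\bar\ell_k^{n+1}=\ell_k^{n+1}$. The first $n$ of these forms do not depend on $t$. So the set $\{(x,t):\bar\ell_k^j(x,1,t)\geq0,\ j\leq n+1\}$ is the epigraph of a function $\bar f_k$ which is affine on a translated simplicial cone. Since $\bar\ell_k^j\to\ell^j$, this function has the announced form.

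By \eqref{eq:position}, $\bar\ell_k^j=\ell_k^j+O(d_k)$ and $s=s(v_k^m)\ell_k^m+O(d_k)$, with $s(v_k^m)\to1$. Let $E_k$ be the symmetric difference of the epigraphs of $f_k$ and $\bar f_k$. If $(x,t)\in E_k$ and $X=(x,1,t)$, then \eqref{eq:sandwich} shows that either $1\leq Cd_k|X|$, or $|\bar\ell_k^j(X)|\leq Cd_k|X|$ for some $j\leq n+1$. It follows that $\Vol(E_k\cap\{|X|\leq r\})\leq Cd_kr^{n+2}$ for all $r\geq1$. Finally $e^{-t}\leq Ce^{-a|X|}$ on both epigraphs, by \eqref{eq:unif}. Summing over shells,
\[
\int|e^{-f_k}-e^{-\bar f_k}|\,dx=\int_{E_k}e^{-t}\,dx\,dt\leq Cd_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}(ii)]
Otherwise there are $f_k\in\A$ with $e^n\leq P(f_k)<e^n+d(f_k)/k$. Linear changes of variables and additive constants preserve $P$ and $d$. By Lemma \ref{lem:compact} and item (i), we may thus assume that $f_k\to f_o$. Proposition \ref{prop:stab} gives $0<d(f_k)\leq Cd(f_k)/k$, which is absurd.
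\end{proof}

\section{Extremizers of the symmetric inverse Santal\'o inequality}\label{sec:sym}

\subsection{An inequality with a remainder}
Consider the probability density $\omega$ and the even function $\mu>0$ given by
\[
\omega(u)=\frac1{2\cosh(\pi u/2)},\qquad\mu(u)=\int_\R|u-t|\,\omega(t)\,dt,\qquad u\in\R.
\]
We have $\mu(u)\geq|u|$, $\mu(u)-|u|\to0$ at infinity, and
\begin{equation}\label{eq:tail}
0\leq1-\mu'(u)=2\int_u^\infty\omega\leq3\,\omega(u),\qquad u\geq0.
\end{equation}
Let $f$ be regular. For $z=x+iy\in\C^n$ and $u\in\R$, define
\[
\xi(u)=\frac{ux+y}{\mu(u)},\qquad b(u)=\nabla f(\xi(u)),\qquad\beta(u)=f^*(b(u))\geq0,
\]
and
\[
p(z)=\int b\,\omega\,du,\qquad E(z)=f(x)+\int\beta\,\omega\,du.
\]
Since $\beta=\xi\cdot\nabla f(\xi)-f(\xi)\geq a|\xi|^2$, we have $E(z)\geq a|z|^2$, with $a$ depending on $f$. The symmetric matrix
\begin{equation}\label{eq:jac}
\frac{\partial p}{\partial y}=\int\nabla^2f(\xi(u))\,\frac{\omega(u)}{\mu(u)}\,du
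\end{equation}
lies between two positive multiples of the identity. So $(x,y)\mapsto(x,p)$ is a diffeomorphism of $\R^{2n}$, and we regard $y,\xi,b,\beta$ as functions of $(x,p)$. Our remainder is the gap in Jensen's inequality,
\[
J(x,p)=\int f^*(b(u))\,\omega(u)\,du-f^*(p)\geq0.
\]

\begin{proposition}\label{prop:lens}
Let $f$ be regular, and let $\psi:\R\to[0,\infty)$ be smooth, nonincreasing and zero near $+\infty$. Then
\begin{equation}\label{eq:lens}
\iint\psi\big(f(x)+f^*(p)+J(x,p)\big)\,dx\,dp\geq4^n\int_0^\infty\psi(t)\frac{t^{n-1}}{(n-1)!}\,dt.
\end{equation}
Consequently,
\begin{equation}\label{eq:gap}
P(f)-4^n\geq\iint e^{-f(x)-f^*(p)}\big(1-e^{-J(x,p)}\big)\,dx\,dp.
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{eq:gap} follows from \eqref{eq:lens} by letting $\psi$ increase to $e^{-t}$. For a smooth real function $\phi$ on $\C^n$, write $\phi_j=\partial\phi/\partial z_j$, $\phi_{\bar l}=\partial\phi/\partial\bar z_l$ and $\MA(\phi)=\det(4\phi_{j\bar l})$. We denote Lebesgue measure on $\C^n$ by $dz$, and the real radial derivative by $z\cdot\nabla\phi$.

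\smallskip
\noindent\textit{First step: a plurisubharmonic function.}
Let $F$ be the odd holomorphic function on $\{|\im w|<2\}$ with $F'(w)=w/\sinh(\pi w/2)$. It is real on $\R$, $F(i)$ is imaginary, and
\begin{equation}\label{eq:Fprime}
F'(u+i)=2(1-iu)\,\omega(u).
\end{equation}
On the strip $\mathbb S=\{w=u+iv:|v|\leq1\}$, $F'$ decays exponentially at infinity. It follows that $F(w)\to\pm1$ as $u\to\pm\infty$ in $\mathbb S$, and that
\[
F(u+i)=2\int_0^u\omega+2i\int_u^\infty t\,\omega(t)\,dt.
\]
So the even harmonic function $\kappa(w)=\re(F(w)/w)$ satisfies $\kappa(u+i)=\mu(u)/(1+u^2)$, $\kappa(0)=2/\pi$, and $|w|^2\kappa(w)\sim|u|$ at infinity in $\mathbb S$. By the minimum principle $\kappa>0$ on $\mathbb S$. For $w\in\mathbb S\setminus\{0\}$ and $z\in\C^n$, set
\begin{equation}\label{eq:G}
G(w,z)=\sup_{b\in\R^n}\re\frac{b\cdot z-f^*(b)F(w)}w=\kappa(w)\,f\Big(\frac{\re(z/w)}{\kappa(w)}\Big).
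\end{equation}
The function $G$ is smooth and even in $w$. It is plurisubharmonic in $(w,z)$, being a supremum of pluriharmonic functions. The argument of $f$ in \eqref{eq:G} equals $\xi(u)$ at $w=u+i$, and it tends to $\pm x$ as $u\to\pm\infty$ in $\mathbb S$.

The odd map $w(\zeta)=\frac2\pi\log\frac{1+\zeta}{1-\zeta}$ sends the unit disc conformally onto the interior of $\mathbb S$. It sends the measure $d\theta/\pi$ on the upper half circle to $\omega(u)\,du$ on $\R+i$. For $s<0$, define
\[
U_s(z)=\frac1{2\pi}\int_0^{2\pi}G(w(e^{s+i\theta}),z)\,d\theta,\qquad E_s=-\frac\pi2\,\partial_sU_s.
\]
Then $(\sigma,z)\mapsto U_{\re\sigma}(z)$ is plurisubharmonic. The matrix $(4G_{j\bar l})$ is $\nabla^2f/(|w|^2\kappa)$, which is bounded away from $w=0$. By dominated convergence and \eqref{eq:jac},
\begin{equation}\label{eq:MAlimit}
\MA(U_s)\to\det(\partial p/\partial y)\qquad\text{pointwise and boundedly, as }s\to0.
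\end{equation}

\smallskip
\noindent\textit{Second step: $E_s\geq E$ for all $s<0$.}
Fix $z$. The outward flux of the gradient of $G(\cdot,z)$ through the curve $\{w(\zeta):|\zeta|=e^s\}$ is $2\pi\partial_sU_s=-4E_s$. As $G(\cdot,z)$ is subharmonic, this is at most its flux through the boundary of $[-R,R]\times[-1,1]$, for $R$ large.

At a given point $w$, let $b$ be the maximizer in \eqref{eq:G}. With this $b$ frozen, put $\Phi(w)=(b\cdot z-f^*(b)F(w))/w$. At that point, $G=\re\Phi$, $\partial_uG=\re\Phi'$ and $\partial_vG=-\im\Phi'$. On the vertical sides $b$ stays bounded, so their contribution is $O(R^{-2})$. On the line $w=u+i$, take real parts in $\Phi+w\Phi'=-f^*(b)F'$ and use \eqref{eq:Fprime}. This gives
\[
-\partial_vG=\partial_u(uG)+2\beta(u)\,\omega(u).
\]
Since $uG(u+i,z)\to\pm f(x)$ as $u\to\pm\infty$, the flux through the top side tends to $-2E(z)$. The bottom side gives the same by evenness. Hence $-4E_s\leq-4E$.

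\smallskip
\noindent\textit{Third step: monotonicity.}
Let $\phi$ and $Q$ be smooth real functions of $z$ and of a real parameter, such that $Q\to+\infty$ as $|z|\to\infty$, locally uniformly in the parameter. Denote derivatives in the parameter by dots. The cofactors $N^{jl}$ of the matrix $(4\phi_{j\bar l})$ satisfy Piola's identity $\sum_l\partial N^{jl}/\partial\bar z_l=0$. One integration by parts then shows that the derivative of $\int\psi(Q)\MA(\phi)\,dz$ is
\begin{equation}\label{eq:variation}
\int\psi'(Q)\Big[\dot Q\,\MA(\phi)-4\sum_{j,l}N^{jl}\dot\phi_jQ_{\bar l}\Big]dz.
\end{equation}
By the second step we may take $\phi=U_s$ and $Q=E_s$. The bracket becomes
\[
-\frac\pi2\det\begin{pmatrix}\ddot U&2\dot U_{\bar l}\\2\dot U_j&4U_{j\bar l}\end{pmatrix}\leq0,
\]
because this matrix is four times the complex Hessian of $U_{\re\sigma}(z)$. As $\psi'\leq0$, the function
\[
M(s)=\int\psi(E_s)\,\MA(U_s)\,dz
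\]
is nondecreasing on $(-\infty,0)$.

\smallskip
\noindent\textit{Fourth step: the limit $s\to-\infty$.}
The functions $\zeta/w(\zeta)$ and $\kappa(w(\zeta))$ are smooth on the disc, with values $\pi/4$ and $2/\pi$ at $0$. So $\tilde U(r,z)=U_{\log r}(8rz/\pi^2)$ extends smoothly to $r=0$, with
\[
\tilde U(0,z)=\frac2\pi V(z),\qquad V(z)=\frac1{2\pi}\int_0^{2\pi}f(\re(e^{-i\theta}z))\,d\theta.
\]
Moreover $E_{\log r}(8rz/\pi^2)=\frac\pi2(z\cdot\nabla\tilde U-r\partial_r\tilde U)\to z\cdot\nabla V$ as $r\to0$. Rescaling $z$ and using Fatou's lemma,
\[
\lim_{s\to-\infty}M(s)\geq\Big(\frac2\pi\Big)^n\int\psi(z\cdot\nabla V)\,\MA(V)\,dz.
\]
To compute this integral, apply \eqref{eq:variation} to $\phi=(1-t)|z|^2/4+tV$, $t\in[0,1]$, and $Q=z\cdot\nabla\phi\geq a|z|^2$. Since $\phi$ is invariant under $z\mapsto e^{i\theta}z$, we have $Q=2\sum_jz_j\phi_j$. Hence $4\sum_lN^{jl}Q_{\bar l}=2z_j\MA(\phi)$, and the bracket in \eqref{eq:variation} vanishes. The integral thus equals its value at $t=0$, namely
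\[
\int\psi(|z|^2/2)\,dz=(2\pi)^n\int_0^\infty\psi(t)\frac{t^{n-1}}{(n-1)!}\,dt.
\]
Altogether, the right hand side of \eqref{eq:lens} is at most $M(s)\leq\int\psi(E)\MA(U_s)\,dz$ for every $s<0$. Let $s\to0$, use \eqref{eq:MAlimit}, and change variables from $y$ to $p$. As $E=f(x)+f^*(p)+J$, we get \eqref{eq:lens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
We may assume $f(0)=0$. For regular $f$, \eqref{eq:lens} remains true without the term $J\geq0$. This weaker inequality extends to $f$ by approximation and \eqref{eq:unif}. Then let $\psi$ decrease to $\mathbf 1_{(-\infty,t]}$.
\end{proof}

\subsection{Equality cases}
For regular $f$ and fixed $(x,p)$, set
\begin{equation}\label{eq:g}
g(u)=\mu(u)f(\xi(u))=\max_{b\in\R^n}\{b\cdot(ux+y)-\mu(u)f^*(b)\}\geq0.
\end{equation}
The maximum is attained at $b(u)$, so $g'(u)=b(u)\cdot x-\mu'(u)\beta(u)$. Since $|b(u)\cdot x|\leq f(x)+\beta(u)$ and $\mu(u)\geq|u|$, we have $g(u)\leq b(u)\cdot y+|u|f(x)$. Testing \eqref{eq:g} with a fixed $p'$ and integrating, we obtain, with an absolute constant $C$,
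\begin{equation}\label{eq:ybound}
p'\cdot y-Cf^*(p')\leq\int g\,\omega\,du\leq p\cdot y+Cf(x),\qquad p'\in\R^n.
\end{equation}
Taking $p'=p+ry/|y|$ shows that $|y|$ and $\int g\,\omega$ are bounded in terms of $r$, $|p|$, $f(x)$ and $\sup_{p+B_r}f^*$.

\begin{proposition}\label{prop:split}
If $f\in\A_s$, $f(0)=0$ and $P(f)=4^n$, then up to a linear change of variables $f$ has the form \eqref{eq:split}, for some symmetric convex bodies $K_1,K_2$.
\end{proposition}
\begin{proof}
Take regular $f_k\to f$, and index by $k$ the associated objects. Let $\Omega,\Omega^*$ be the interiors of $\dom f$ and $\dom f^*$. By \eqref{eq:gap}, along a subsequence, $J_k\to0$ almost everywhere on $\Omega\times\Omega^*$. Fix a point $(x,p)$ of convergence such that $f$ is differentiable at $x$. The sequence $\bar x_k=\nabla f_k^*(p)$ is bounded, and so is $(y_k)$, by \eqref{eq:ybound}. Since $f_k(\bar x_k)-\bar x_k\cdot p=-f_k^*(p)$, we can write
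\[
J_k(x,p)=\int D_k\,\omega\,du,\qquad D_k(u)=f_k(\bar x_k)+\beta_k(u)-\bar x_k\cdot b_k(u)\geq0.
\]
As $k$ and $u$ both tend to $+\infty$, $\xi_k(\pm u)\to\pm x$. By \cite[Theorem 24.5]{Roc}, it follows that $b_k(\pm u)\to\pm\nabla f(x)$, and then $\beta_k(\pm u)\to\beta_\infty:=x\cdot\nabla f(x)-f(x)\geq0$. Suppose $\beta_\infty>0$. As $f_k\geq0$, there is $u_0$ such that $D_k(u)+D_k(-u)\geq\beta_\infty$ for all $u\geq u_0$ and all large $k$. This contradicts $J_k(x,p)\to0$.

Thus $x\cdot\nabla f(x)=f(x)$ almost everywhere on $\Omega$, and $f$ is positively homogeneous there. So $f=N+\chi_K$, where $N$ is a seminorm and $K=\overline\Omega$. For the same reason, $f^*=N'+\chi_{K'}$. Here $N'$, being the directional derivative of $f^*$ at $0$, is the support function of the compact set
\[
K_2:=\partial f^*(0)=\{f=0\}=K\cap\ker N.
\]
The support function of $K$ is $\lim_{t\to\infty}f^*(t\,\cdot)/t$ \cite[Theorem 13.3]{Roc}. This limit is $N'+\chi_L$, where $L=\bigcap_{t>0}tK'$ is a linear subspace because $K'$ is symmetric. Hence $K=L^\perp+K_2$. Now $L^\perp+\ker N=\R^n$ because $K$ has interior points, and $L^\perp\cap\ker N=\{0\}$ because this subspace lies in $K_2$. In coordinates adapted to this direct sum, $f$ has the form \eqref{eq:split}.
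\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}(iii)]
For $f$ of the form \eqref{eq:split} with arbitrary symmetric convex bodies $K_1,K_2$, we have $P(f)=\prod_{i=1}^2n_i!\,\Vol(K_i)\Vol(K_i^\circ)$. The result follows from Proposition \ref{prop:split} and Theorem \ref{thm:A}(ii).
\end{proof}

\subsection{The boundary layer of a near minimizer}
The next estimate will play the role of Proposition \ref{prop:stab} in the symmetric case.

\begin{proposition}\label{prop:layer}
Let $f$ have the form \eqref{eq:split}, with symmetric convex bodies $K_1,K_2$ and $n_2\geq1$, and let $f_k\to f$ be regular. Let $\Theta$ be the cone $\{4\|x'\|_{K_1}\leq\|x''\|_{K_2}\}$. Then, for large $k$, the sets $\Theta\cap\{f_k\leq4\}$ are uniformly bounded, and
\[
\Vol\big(\Theta\cap\{2\leq f_k\leq4\}\big)\leq C\,(P(f_k)-4^n).
\]
\end{proposition}
\begin{proof}
Let $u_1>1$ be a large number, to be chosen independently of $k$, and let $\sigma=\omega(u_1)/2\leq1/4$. We have $f_k\to+\infty$ uniformly on $\Theta\cap\{\|x''\|_{K_2}=1+\sigma\}$, and $f_k\to f\leq1/4$ uniformly on $\Theta\cap\{\|x''\|_{K_2}\leq1-\sigma^2\}$. So for large $k$, every $x\in\Theta\cap\{f_k\leq4\}$ satisfies $\|x''\|_{K_2}\leq1+\sigma$, and therefore $f_k((1-\sigma)x)\leq1/2$. This proves the first claim. By Young's inequality, it also gives
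\begin{equation}\label{eq:steep}
|b\cdot x|-f_k^*(b)\leq1+2\sigma f_k^*(b),\qquad b\in\R^n.
\end{equation}

Choose $r>0$ with $f_k^*\leq C$ on $B_{2r}$. Fix $x\in\Theta$ with $2\leq f_k(x)\leq4$ and $p\in B_r$, and let $g,\beta$ be associated with $f_k$ and $(x,p)$. For $u\geq0$, put
\[
h(u)=g(u)+g(-u)-2uf_k(x).
\]
By \eqref{eq:ybound} and $g\geq0$, there is $u_0\in[0,1]$ with $h(u_0)\leq C$, where $C$ does not depend on $u_1,k,x,p$. Testing \eqref{eq:g} at $\pm u$ with $\pm\nabla f_k(x)$ gives $h(u)\geq-2(\mu(u)-u)f_k^*(\nabla f_k(x))$, so $\liminf_{u\to\infty}h(u)\geq0$.

We now bound $h'$ using the formula for $g'$. For $u\leq u_1$ we use \eqref{eq:steep}, $f_k(x)\geq2$ and $2\sigma\leq\omega(u)$. For $u>u_1$ we use $|b\cdot x|-f_k^*(b)\leq f_k(x)$. Together with \eqref{eq:tail}, this yields
\[
h'(u)\leq-2\cdot\mathbf 1_{\{u\leq u_1\}}+4\,\omega(u)\big(\beta(u)+\beta(-u)\big).
\]
Integrating over $[u_0,\infty)$, we get
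\[
2(u_1-1)\leq C+4\big(f_k^*(p)+J_k(x,p)\big).
\]
If $u_1$ was chosen large enough, this forces $J_k(x,p)\geq1$ for all such $x$ and $p$. On this set of pairs the integrand in \eqref{eq:gap} is bounded below, which proves the estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Inverse Santal\'o inequalities for Moreau envelopes}
In this section $(c,\theta)=(e,1/2)$ in the general case and $(c,\theta)=(4,2/3)$ in the symmetric case.

\begin{proposition}\label{prop:moreau}
There is $a>0$, depending only on $n$, such that for all $\ep\in(0,1]$,
\[
P_\ep(f)\geq e^n+a\,\ep^{1/2}\quad(f\in\A),\qquad\qquad P_\ep(f)\geq4^n+a\,\ep^{2/3}\quad(f\in\A_s).
\]
\end{proposition}
\begin{proof}
If not, there are $f_k$ and $\ep_k\in(0,1]$ with
\[
c^n\leq P(f_k)\leq P_{\ep_k}(f_k)<c^n+d_k,\qquad d_k=\ep_k^\theta/k.
\]
In the symmetric case we may take $f_k$ regular, by Section \ref{sec:conv}. By Lemma \ref{lem:compact}, along a subsequence $g_k=f_k\circ A_k+b_k$ converges to some $g$ with $P(g)=c^n$. In the new coordinates, the two Moreau envelopes become
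\[
\tilde g_k(x)=\inf_h\Big\{g_k(x+h)+\frac{|A_kh|^2}{2\ep_k}\Big\},\qquad\hat g_k(y)=\inf_h\Big\{g_k^*(y+h)+\frac{|A_k^{-T}h|^2}{2\ep_k}\Big\},
\]
and $P_{\ep_k}(f_k)=\int e^{-\tilde g_k}\int e^{-\hat g_k}$. The integrals of $e^{-g_k}$ and $e^{-g_k^*}$ are bounded below, so
\begin{equation}\label{eq:gains}
\Gamma_k:=\int(e^{-\tilde g_k}-e^{-g_k})\leq Cd_k,\qquad\Gamma_k^*:=\int(e^{-\hat g_k}-e^{-g_k^*})\leq Cd_k.
\end{equation}
Both integrands are nonnegative. We shall deduce that $\ep_k^\theta\leq Cd_k$, which is absurd.

\smallskip
\noindent\textit{General case.}
By Theorem \ref{thm:eq}(i) we may assume $g=f_o$. One of the matrices $A_k$ and $A_k^{-T}$ has a singular value at most $1$. Since $f_o^*(y)=f_o(-y)+n$, we may exchange $f_k$ and $f_k^*$ if needed, and assume that $|A_kv_k|\leq1$ for some unit vector $v_k$. For $h=\pm\sqrt{\ep_k}\,v_k$, we then have $\tilde g_k\leq g_k(\cdot+h)+1/2$.

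Let $\bar g_k=f_o\circ T_k+o(1)$ be given by Proposition \ref{prop:stab}, and let $D_k$ be its domain. Then
\[
\Gamma_k\geq\int_{\R^n\setminus D_k}\big(e^{-1/2}e^{-g_k(x+h)}-e^{-g_k(x)}\big)dx\geq e^{-1/2}\int_{\R^n\setminus D_k}e^{-\bar g_k(x+h)}dx-Cd_k.
\]
As $T_k\to\mathrm{Id}$, we can choose the sign of $h$ so that some coordinate of $T_kh-T_k0$ is at least $a\sqrt{\ep_k}$. The last integral is then at least $(1-e^{-a\sqrt{\ep_k}})\int e^{-\bar g_k}$. With \eqref{eq:gains}, this gives $\sqrt{\ep_k}\leq Cd_k$.

\smallskip
\noindent\textit{Symmetric case.}
We may take $b_k=0$, so that $g_k$ is regular. By Proposition \ref{prop:split}, and after exchanging $f_k$ and $f_k^*$ if needed, we may assume that $g$ has the form \eqref{eq:split} with $n_2\geq1$. Let $\Lambda_k$ be the operator norm of $A_k$.

With $\Theta$ as in Proposition \ref{prop:layer}, the sets $O_k=\Theta\cap\{g_k\leq2\}$ are uniformly bounded and have volume at least $a$. Let $t=a\min(1,\sqrt{\ep_k}/\Lambda_k)$, with $a$ small. Taking $h=-tx$ shows that $\tilde g_k((1+t)x)\leq3$ for $x\in O_k$. On the other hand, by Proposition \ref{prop:layer}, the part of $(1+t)O_k$ on which $g_k>4$ has volume at least $((1+t)^n-1)\Vol(O_k)-Cd_k$. Hence
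\begin{equation}\label{eq:gain1}
\Gamma_k\geq a\min(1,\sqrt{\ep_k}/\Lambda_k)-Cd_k.
\end{equation}

Next, choose a unit vector $v$ with $|A_k^{-T}v|=1/\Lambda_k$, and let $\rho=e^{-g_k^*}$ and $t\in(0,1]$. For a bounded convex set $O$, the volume of $(O-tv)\setminus O$ is the integral over $v^\perp$ of the minimum of $t$ and the length of the chord of $O$ parallel to $v$. By \eqref{eq:unif}, the sets $\{\rho>s\}$ contain a fixed ball for $s<e^{-C}$. Integrating over levels gives $\int\max(\rho,\rho(\cdot+tv))\geq\int\rho+at$. Therefore
\[
\int e^{-\hat g_k}\geq\Big(1-\frac{t^2}{2\ep_k\Lambda_k^2}\Big)\Big(\int\rho+at\Big).
\]
Since $\int\rho\leq C$, taking for $t$ a small multiple of $\min(1,\ep_k\Lambda_k^2)$ yields
\begin{equation}\label{eq:gain2}
\Gamma_k^*\geq a\min(1,\ep_k\Lambda_k^2).
\end{equation}
Use \eqref{eq:gain1} if $\Lambda_k\leq\ep_k^{-1/6}$, and \eqref{eq:gain2} otherwise. In both cases \eqref{eq:gains} gives $\ep_k^{2/3}\leq Cd_k$.
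\end{proof}

\subsection{The lower bounds on the deficit}
By Propositions \ref{prop:reduction} and \ref{prop:moreau}, there is $a\in(0,1]$, depending only on $n$, such that
\[
\mathcal D_c\geq a\,\ep^\theta-\frac\ep2\Sigma,\qquad0<\ep\leq1.
\]
Choosing $\ep^{1-\theta}=a/(1+\Sigma)$, we obtain
\begin{equation}\label{eq:fisher}
\mathcal D_c\geq\frac a2\Big(\frac a{1+\Sigma}\Big)^{\theta/(1-\theta)}.
\end{equation}
The exponent is $1$ in the general case and $2$ in the symmetric case.

It remains to replace $\Sigma$ by $W^2$. Dilating $\eta_1$ and $\eta_2$ by $\sqrt2$ divides $\T$ by $2$ and lowers each $H(\eta_i|\Leb)$ by $\frac n2\log2$. By \eqref{eq:fisher}, the quantity \eqref{eq:Dc} is nonnegative for the dilated pair, which means that $\mathcal D_c\geq\T/2-n\log2$. So either $\mathcal D_c\geq1$, or $\Sigma=W^2+2\T\leq W^2+4+4n\log2$. Together with \eqref{eq:fisher}, this proves \eqref{eq:main1} and \eqref{eq:main2}.

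\subsection{Optimality}
Taking $n$-th tensor powers multiplies both $\mathcal D_c$ and $W^2$ by $n$, so it is enough to treat $n=1$. We use the examples of \cite{Goz}, with a change of scale in the symmetric case. Let $k\geq1$.

Let $\eta_1$ have density proportional to $\exp(-\max(x,-kx))$, and let $\eta_2$ be its reflection. Then $H(\eta_i|\Leb)=-1-\log(1+1/k)$. The law $\nu_1$ gives mass $1/(k+1)$ to $-k$ and the remaining mass to $1$, and $\nu_2$ is its reflection. The monotone coupling gives $\T=1$, and $\Sigma=2k$. By \eqref{eq:Dc},
\[
W^2=2k-2,\qquad\mathcal D_e=2\log(1+1/k)\sim4/W^2\qquad(k\to\infty).
\]

Now let $\lambda^4=k^2/(k+1)$, and let $\eta_1,\eta_2$ have densities proportional to $e^{-\lambda|x|}$ and $e^{-k(|x|/\lambda-1)_+}$. Then
\[
H(\eta_1|\Leb)=\log\frac\lambda2-1,\qquad H(\eta_2|\Leb)=-\log\Big(2\lambda\Big(1+\frac1k\Big)\Big)-\frac1{k+1}.
\]
The law $\nu_1$ is uniform on $\{\pm\lambda\}$, while $\nu_2$ gives mass $1/(2k+2)$ to each of $\pm k/\lambda$ and the remaining mass to $0$. So $\T=k/(k+1)$ and $\Sigma=2k/\sqrt{k+1}$, and
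\[
W^2\sim2\sqrt k,\qquad\mathcal D_4=\log(1+1/k)\sim4/W^4\qquad(k\to\infty).
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
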